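\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\qn}[1]{[\![#1]\!]}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Energy correlations of non-integrable Ising models in the cylinder:\\ A short proof by finite-range decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
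\maketitle

\begin{abstract}
Antinucci, Giuliani and Greenblatt proved that the critical energy correlations of a weakly perturbed planar Ising model on a cylinder agree, up to renormalization and a quantified remainder, with those of a nearest neighbor model. We give a short, self-contained proof of their theorem, with a slightly better remainder. The fermionic propagator is written as a local operator times the inverse of a Laplacian, and is decomposed into pieces of finite range. The renormalization group flow in the cylinder then coincides exactly with the flow in the plane away from the boundary. No diagonalization, no bulk-edge decomposition of the propagator and no Gallavotti--Nicol\`o trees are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The critical correlations of the nearest neighbor Ising model in two dimensions are known in great detail, thanks to its exact solution \cite{On,MW} and to discrete complex analysis \cite{HS,CHI}. Universality predicts that their large distance behavior survives perturbations that destroy solvability. The standard test case is
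\begin{equation}\label{ham}
H_\Lambda(\sigma)=-\sum_{x\in\mathfrak B_\Lambda}J_{l(x)}\epsilon_x-\lambda\sum_{X\subset\Lambda}V(X)\sigma_X .
\end{equation}
Here $\mathfrak B_\Lambda$ is the set of nearest neighbor edges, and $l(x)$ is $1$ for a horizontal edge and $2$ for a vertical one. The energy $\epsilon_x$ is the product of the spins at the ends of $x$, and $\sigma_X=\prod_{z\in X}\sigma_z$.

Following a proposal of Pinson and Spencer \cite{Sp}, Giuliani, Greenblatt and Mastropietro \cite{GGM} proved universality of the energy correlations in the plane. The first result in a domain with boundary is due to Antinucci, Giuliani and Greenblatt \cite{AGG1}. Its proof fills that paper and its companion \cite{AGG2}, and was later adapted to boundary spins \cite{CGG}. Our purpose is to prove the main theorem of \cite{AGG1} by a much shorter route.

\paragraph{Main result}
Let $\Lambda=\Z_L\times\{1,\dots,M\}$ with $L$ even and free boundary conditions. Let $V$ be the periodization of an even, finite range interaction on $\Z^2$ that is invariant under translations and under the reflections in the two axes. We write $\langle\epsilon_{x_1};\dots;\epsilon_{x_m}\rangle_{\lambda,t_1,t_2;\Lambda}$ for the joint cumulant in the Gibbs measure with $t_l=\tanh\beta J_l$.

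For a tuple $\bx$ of distinct edges, $\delta(\bx)$ is the least cardinality of a connected set of edges containing $\bx$. We put $d=\min_{i\ne j}\delta(x_i,x_j)$, let $d_\partial$ be the least distance from the midpoint of an $x_i$ to the boundary rows, and set $\rho=\max\{1,\min\{d,d_\partial\}\}$.

\begin{theorem}\label{main}
Fix $V$, $J_1,J_2>0$ and a compact $K\subset(0,\infty)$. There are $\lambda_0>0$ and analytic functions $\beta_c,t_1^*,Z_1,Z_2$ of $|\lambda|\le\lambda_0$ with the following property. Put $t_l(\lambda)=\tanh(\beta_cJ_l)$ and $t_2^*=(1-t_1^*)/(1+t_1^*)$. If $L/M\in K$ and $\bx$ consists of $m\ge2$ distinct edges, $m_1$ horizontal and $m_2$ vertical, then
\begin{equation}\label{claim}
\langle\epsilon_{x_1};\dots;\epsilon_{x_m}\rangle_{\lambda,t_1(\lambda),t_2(\lambda);\Lambda}
=Z_1^{m_1}Z_2^{m_2}\langle\epsilon_{x_1};\dots;\epsilon_{x_m}\rangle_{0,t_1^*,t_2^*;\Lambda}+R_\Lambda(\bx),
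\end{equation}
where, for every $\theta\in(0,1)$ and a constant $C_\theta$ independent of $\lambda$, $\Lambda$ and $\bx$,
\begin{equation}\label{bound}
|R_\Lambda(\bx)|\le C_\theta^m\,|\lambda|\,m!\,\frac1{d^m}\Big(\frac d{\delta(\bx)}\Big)^{2}\rho^{-\theta}.
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{AGG1} has the exponent $2-2\varepsilon$ in place of $2$. It follows from \eqref{bound} because $d\le\delta(\bx)$.

\begin{remark}
Reflection invariance of $V$ is not listed in the statement of \cite{AGG1}, but it is assumed in the proof there, which takes all kernels to be invariant under both reflections \cite[Section 2.2, item 1]{AGG1}. Some hypothesis of this kind is needed. A coupling along one diagonal only gives the triangular lattice model, whose critical correlations have tilted principal axes (see \cite{Do}), while the main term in \eqref{claim} is reflection symmetric.
\end{remark}

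\paragraph{Method of proof and comparison with previous works}
We keep the Grassmann formulation of \cite{Sp,GGM}, the Schur reduction of \cite{AGG2}, and the two cancellations on which the theorem rests. A two-component fermion has no local quartic term \cite{Sp,GGM}, and at the boundary it has no local quadratic term either \cite{AGG1}. The rest of the argument changes in three ways.

\begin{enumerate}
\item The propagator equals $\mathsf N\Delta^{-1}$ up to a constant, where $\mathsf N$ is local and $\Delta$ is a pair of graph Laplacians. Polynomials in the Laplacians decompose it into pieces of finite range, and a Sobolev inequality gives Gram bounds up to the boundary. This replaces the diagonalization and the propagator estimates of \cite{AGG2}.
\item By finite range, a term of the effective potential that lies far from the boundary is \emph{equal} to its counterpart in the plane. The remaining terms contract by one power counting estimate. This replaces the bulk and edge kernels, operators and trees of \cite{AGG1}.
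\item One bound on truncated expectations handles the passage from spins to fermions, every later step, and the sources. The correlations then follow from a recursion over subsets of the $m$ edges.
\end{enumerate}

Most of the tools have a history. Renormalization with finite range covariances is due to Brydges and collaborators \cite{BGM,BBS}, and was applied to fermions in \cite{BCH}. Polynomial decompositions are due to Bauerschmidt \cite{Ba}. Our product formula, which gives analyticity in the anisotropy, is in the spirit of Adams, Koteck\'y and M\"uller \cite{AKM}. The cumulant bound is that of F\'eray, M\'eliot and Nikeghbali \cite{FMN}, and the use of Gram's inequality goes back to \cite{GK}. Localization in position space follows \cite{GMR,AGG2,BBS}.

The recent preprint \cite{OAI} proves convergence of spin and energy correlations in simply connected domains, for square-symmetric interactions. It also uses Mayer expansions and agreement with the plane in the interior, but works with spins and relies on conformal invariance of the nearest neighbor model. Its theorem gives neither rates nor analyticity, and does not contain Theorem \ref{main}.

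We use no result from \cite{AGG1,AGG2,GGM}. The only model-specific input is the classical formula \eqref{classical}.

\paragraph{Summary and roadmap}
Section \ref{s2} gives the Grassmann representation and decomposes the propagator. Section \ref{s3} controls the effective potential, first in the plane, where $\beta_c$ and $t_1^*$ are fixed, and then in the cylinder. It also constructs $Z_1$ and $Z_2$. Section \ref{s4} proves \eqref{bound}. The appendices contain the proofs of the Gram bound and of the cumulant bound.

\section{Grassmann representation of the generating function}\label{s2}

Constants $C,c$ depend only on $V,J_1,J_2,K$, and constants $C_\theta$ also on $\theta$. Distances are graph distances. From now on $t_1$ and $t_2=(1-t_1)/(1+t_1)$ are the parameters of the \emph{reference} model, which will become $t_1^*,t_2^*$. We keep $t_1$ near its unperturbed critical value $t_1^0$. We assume that $\min\{L,M\}$ exceeds a large constant; the remaining cylinders are treated at the end of Section \ref{s4}. For a set $X$ of sites, $y(X)=\min_{z\in X}\min\{z_2,M+1-z_2\}$. An edge is identified with the set of its two ends.

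\subsection{The non-interacting theory}

Attach to each site Grassmann variables $\Phi=(\xi_+,\xi_-,\phi_+,\phi_-)$, antiperiodic in the horizontal direction. Put $E_x=\xi_{+,z}\xi_{-,z+e_1}$ for $x=\{z,z+e_1\}$, and $E_x=\phi_{+,z}\phi_{-,z+e_2}$ for $x=\{z,z+e_2\}$. For arbitrary edge weights $t_x$, the Pfaffian solution of the model \cite[Chapter VI]{MW}, in the form given by Samuel \cite{Sa}, reads
\begin{equation}\label{classical}
\begin{gathered}
2^{-|\Lambda|}\sum_\sigma\prod_x(1+t_x\epsilon_x)=\pm\int\mathcal D\Phi\,e^{\cS},\\
\cS=\sum_xt_xE_x+\sum_z(\xi_+\xi_-+\phi_+\phi_-+\phi_+\xi_++\phi_-\xi_++\xi_-\phi_++\phi_-\xi_-)_z .
\end{gathered}
\end{equation}
The sign depends only on the ordering of $\mathcal D\Phi$. Multiply by $\prod_x(1-t_x^2)^{-1/2}$, differentiate in $\artanh t_x$ for each $x$ in a set $B$, and then put $t_x=t_{l(x)}$. This gives
\begin{equation}\label{dict}
\Big\langle\prod_{x\in B}\epsilon_x\Big\rangle_{0,t_1,t_2;\Lambda}=\Big\langle\prod_{x\in B}\big(t_x+(1-t_x^2)E_x\big)\Big\rangle_{\cS},
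\end{equation}
where $\langle\cdot\rangle_\cS$ is the normalized Gaussian Grassmann integral.

Let $u$ be the antiperiodic shift by $e_1$. Let $v$ be the shift by $e_2$, with functions extended by zero outside $\Lambda$. Put
\[
\mathsf p=1+t_1u,\qquad \mathsf q=1+t_2v,\qquad \mathsf m=\mathsf p\mathsf p^T,\qquad D=2-u-u^{-1},
\]
and $a=4t_1^2/(1-t_1^2)^2$, $a'=t_1/(1+t_1)^2$. On fields $\psi=(\psi_+,\psi_-)$ define
\begin{gather*}
\mathsf T\psi=\big(\tfrac12(\mathsf q^T\psi_+-\mathsf q\psi_-),\ \tfrac12(\mathsf q^T\psi_++\mathsf q\psi_-),\ \psi_+,\ \psi_-\big),\\
\mathsf N=\begin{pmatrix}t_1(u-u^{-1})&t_2\mathsf mv-(1-t_1^2)\\(1-t_1^2)-t_2\mathsf mv^T&-t_1(u-u^{-1})\end{pmatrix},\qquad
\Delta=\begin{pmatrix}\Delta_+&0\\0&\Delta_-\end{pmatrix},\\
\Delta_+=(1-v)(1-v^T)+(a+a'1_{z_2=M})D,\qquad
\Delta_-=(1-v^T)(1-v)+(a+a'1_{z_2=1})D .
\end{gather*}
Thus $\Delta_+$ has a Dirichlet condition on row $0$, and $\Delta_-$ on row $M+1$. Antiperiodicity gives $\Delta\ge aD\ge cL^{-2}$.

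\begin{lemma}\label{prop}
The operators $\mathsf N,\Delta,D$ commute, and $\mathsf N^T\mathsf N=-\mathsf N^2=(1-t_1)^2\mathsf m\Delta$. The covariance of $\Phi$ is $g_{\rm loc}+\mathsf Tg\mathsf T^T$, where $g=(1-t_1)^{-2}\mathsf N\Delta^{-1}$ and $g_{\rm loc}$ is bounded and has range $1$.
\end{lemma}

\begin{proof}
The off-diagonal blocks of $\mathsf N^2$ vanish. Put $\mathsf m'=(1-t_1u)(1-t_1u^{-1})$. Since $(1-t_1^2)^2-t_1^2(u-u^{-1})^2=\mathsf m\mathsf m'$, the upper block of $-\mathsf N^2$ is
\[
\mathsf m\big[\mathsf m'+t_2^2\mathsf m\,vv^T-t_2(1-t_1^2)(v+v^T)\big].
\]
Insert $\mathsf m=(1+t_1)^2-t_1D$, $\mathsf m'=(1-t_1)^2+t_1D$ and $vv^T=1-1_{z_2=M}$. The bracket becomes $(1-t_1)^2\Delta_+$. The lower block is treated in the same way. As $\mathsf m$ is invertible and commutes with everything, $\Delta$ commutes with $\mathsf N$.

Next, $\cS=\frac12(\Phi,\mathsf A\Phi)$ with
\[
\mathsf A=\begin{pmatrix}P&-Y^T\\Y&Q\end{pmatrix},\quad
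P=\begin{pmatrix}0&\mathsf p\\-\mathsf p^T&0\end{pmatrix},\quad
Q=\begin{pmatrix}0&\mathsf q\\-\mathsf q^T&0\end{pmatrix},\quad
Y=\begin{pmatrix}1&-1\\1&1\end{pmatrix},
\]
and the covariance is $-\mathsf A^{-1}$. The Schur complement is $Q+YP^{-1}Y^T=\mathsf N/\mathsf m$, so the $\phi\phi$ block of the covariance is $-\mathsf m\mathsf N^{-1}=g$. Note that $\mathsf T\psi=(-Y^{-1}Q\psi,\psi)$. The second block row of $\mathsf A\mathsf A^{-1}=1$ and antisymmetry determine the other blocks, and give the claim with
\[
g_{\rm loc}=\begin{pmatrix}-Y^{-1}Q(Y^{-1})^T&-Y^{-1}\\(Y^{-1})^T&0\end{pmatrix}.\qedhere
\]
\end{proof}

We may therefore write $\Phi=\zeta+\mathsf T\psi$, with independent Gaussian Grassmann fields $\zeta$ and $\psi$ of covariances $g_{\rm loc}$ and $g$.

The same formulas define $\mathsf T,\mathsf N,\Delta,g_{\rm loc}$ on $\Z^2$, without the terms in $a'$. There we allow $t_1$ to be complex. If $\vartheta_l$ changes the sign of $z_l$, the substitutions
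\[
\Theta_1:\ \xi_{\pm,z}\mapsto i\xi_{\mp,\vartheta_1z},\ \ \phi_{\pm,z}\mapsto\pm i\phi_{\pm,\vartheta_1z};\qquad
\Theta_2:\ \xi_{\pm,z}\mapsto\mp i\xi_{\pm,\vartheta_2z},\ \ \phi_{\pm,z}\mapsto i\phi_{\mp,\vartheta_2z}
\]
map $E_x$ to $E_{\vartheta_lx}$ and preserve $\cS$. Let them act on $\zeta$ as on $\Phi$, and on $\psi$ as on $\phi$. By inspection they commute with $\mathsf T$, and preserve $g_{\rm loc}$ and every covariance of the form $\mathsf Nf(\Delta,D)$. An object in the plane is \emph{invariant} if translations, $\Theta_1$ and $\Theta_2$ preserve it.

\subsection{Multiscale decomposition of the propagator}

Let $\ell_j=2^j$, and let $n$ be the largest integer with $32\ell_n\le\min\{L,M\}$. An \emph{elementary field} of order $p\in\{0,1,2\}$ is a $p$-fold nearest neighbor difference of $\psi_+$ or $\psi_-$ that involves only sites of the domain. Its \emph{weight} on scale $j$ is $w_j=\ell_j^{-1/2-p}$, except that in the cylinder we put
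\[
w_j(\psi_{+,z})=\ell_j^{-1/2}\min\{1,z_2/\ell_j\},\qquad
w_j(\psi_{-,z})=\ell_j^{-1/2}\min\{1,(M+1-z_2)/\ell_j\}.
\]
In all cases $w_{j+1}\le2^{-1/2}w_j$.

\begin{proposition}\label{frd}
For complex $t_1$ near $t_1^0$ there are invariant covariances $g_j$, $j\ge0$, on $\Z^2$, analytic in $t_1$. For real $t_1$ near $t_1^0$ there is a decomposition $g=g_0+\dots+g_n$ on $\Lambda$. They have the following properties.
\begin{enumerate}
\item[(i)] Each $g_j$, except $g_n$ on $\Lambda$, has range less than $2\ell_j$. If $j<n$ and $y(\{z\})>2\ell_j$, then $g_j(z,\cdot)$ on $\Lambda$ is the antiperiodization of $g_j(z,\cdot)$ on $\Z^2$.
\item[(ii)] There is a constant $\gamma$ such that, in both geometries, all elementary fields $f_1,\dots,f_k$ satisfy $|\langle f_1\cdots f_k\rangle_{g_j}|\le\prod_i\frac\gamma4w_j(f_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a_0$ be the value of $a$ at $t_1^0$, and put $\Delta_0=\Delta+(a_0-a)D$. This operator is real and symmetric in both geometries, and $a_0D\le\Delta_0\le B$ for a constant $B$. For $s=B\sin^2\vartheta$ let
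\[
\Omega_j(s)=\Big(\frac{\sin\ell_j\vartheta}{\ell_j\sin\vartheta}\Big)^2=\ell_j^{-2}\sum_{k,k'=1}^{\ell_j}\cos2(k-k')\vartheta,\qquad
\Pi_j(s)=\frac{1-\Omega_j(s)}s .
\]
Then $\Omega_j$ is a polynomial of degree $\ell_j-1$ with $\Omega_j(0)=1$, so $\Pi_j$ is a polynomial too. On $[0,B]$ we have $0\le\Omega_j\le\min\{1,B/(\ell_j^2s)\}$ and $0\le\Pi_j\le2\ell_j^2/B$. Define
\[
\chi_j=\prod_{i<j}\big(1-\Delta\,\Pi_i(\Delta_0)\big),\qquad g_j=(1-t_1)^{-2}\,\mathsf N\chi_j\Pi_j(\Delta_0),
\]
except that $g_n=(1-t_1)^{-2}\mathsf N\chi_n\Delta^{-1}$ on $\Lambda$. Since $\chi_j-\chi_{j+1}=\Delta\chi_j\Pi_j(\Delta_0)$, the sum of the $g_j$ on $\Lambda$ is $g$. Analyticity and invariance are clear. Property (i) follows by counting degrees, because $\Delta,\Delta_0$ have range $1$, $\mathsf N$ has range $2$, and their rows agree with those in the plane off the boundary.

Take $t_1$ so close to $t_1^0$ that $|a-a_0|\le2^{-15}a_0$. At a point of the joint spectrum of $\Delta_0$ and $D$ where $\Delta_0=s$, we then have $|1-\Delta/s|\le2^{-15}$. Hence
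\[
|1-\Delta\Pi_i|\le\Omega_i+2^{-15}(1-\Omega_i)\le\min\{1,\ 2^{-15}+B/(\ell_i^2s)\}.
\]
At least $\log_4(\ell_j^2s)-C$ factors of $\chi_j$ are thus at most $4^{-7}$ in modulus, and $|\chi_j|\le C(1+\ell_j^2s)^{-7}$.

Moreover $\|\mathsf N\varphi\|_2\le C\|\Delta_0^{1/2}\varphi\|_2$. On $\Lambda$ this follows from Lemma \ref{prop}, and on $\Z^2$ from the vanishing of the symbol of $\mathsf N$ at zero momentum. For the last scale we also use $\Delta\ge cL^{-2}\ge c'\ell_n^{-2}$. In all cases we obtain the operator bound
\begin{equation}\label{opbound}
\big\|(1+\ell_j^2\Delta_0)^3\,g_j\,(1+\ell_j^2\Delta_0)^3\big\|\le C\ell_j .
\end{equation}
In Appendix \ref{appA} we deduce (ii) from \eqref{opbound}.
\end{proof}

We write $\E_jP(\psi)$ for the average of $P(\psi+\psi')$ over $\psi'$ with covariance $g_j$. We put $\E_{[i,j)}=\E_{j-1}\cdots\E_i$, with $\E_{[i,i)}=1$.

\subsection{The interacting theory}

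Regard the $\epsilon_x$ as independent commuting symbols with $\epsilon_x^2=1$. If $V(X)\neq0$, represent $\sigma_X$ by the average of $\prod_{x\in B}\epsilon_x$ over all sets $B$ of edges of the bounding rectangle of $X$ whose set of odd vertices is $X$. This rule respects translations and reflections. Put
\begin{equation}\label{param}
\mu=\beta\lambda,\qquad b_l=\beta J_l-\artanh t_l\quad(l=1,2).
\end{equation}
Let $b_3$ be a further small parameter, write $\alpha=(\mu,b_1,b_2,b_3)$, and set
\[
\cU=\mu\sum_XV(X)\sigma_X+\sum_xb_{l(x)}\epsilon_x+b_3\,\cS .
\]
Define a linear map $\E_*$ from even polynomials in $\epsilon$ and $\Phi$ to even polynomials in $\psi$. For a set $B$ of edges,
\[
\E_*\Big[P(\Phi)\prod_{x\in B}\epsilon_x\Big]=\Big\langle P(\Phi)\prod_{x\in B}\big(t_x+(1+b_3)(1-t_x^2)E_x\big)\Big|_{\Phi=\zeta+\mathsf T\psi}\Big\rangle_\zeta .
\]
Let $A_1,\dots,A_m$ be commuting variables with $A_i^2=0$, and put $A_I=\prod_{i\in I}A_i$. By \eqref{dict} and the change of variables $\Phi\mapsto(1+b_3)^{1/2}\Phi$,
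\begin{equation}\label{gen}
\sum_\sigma e^{-\beta H_\Lambda+\sum_iA_i\epsilon_{x_i}}=\text{const}\cdot\E_{[0,n+1)}\,\E_*\,e^{\cU+\sum_iA_i\epsilon_{x_i}}\Big|_{\psi=0}.
\end{equation}
The constant does not depend on the $A_i$. The cumulant in \eqref{claim} is the coefficient of $A_1\cdots A_m$ in the logarithm of \eqref{gen}.

\section{The renormalized expansion}\label{s3}

\subsection{Potentials, norms and truncated expectations}

Let $X$ be a finite nonempty set of sites. We denote by $\tau(X)$ the least number of edges of a connected subgraph containing $X$. We denote by $\hat X$ the smallest rectangle containing all sites within distance $1$ of $X$; on $\Lambda$ we take $\hat X=\Lambda$ if $\tau(X)>L/4$. Both $\tau(X)$ and $\hat X$ increase with $X$.

A \emph{potential} is a family $F=(F(X))_X$ of even polynomials in $\psi$, where $F(X)$ involves only sites within distance $1$ of $X$. On $\Lambda$ its \emph{total} is $\tot F=\sum_XF(X)$. For $P=F(X)$ put
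\[
\|P\|_{j,h}=\inf\sum_\kappa|c_\kappa|\prod_ih\,w_j(f_{\kappa,i}).
\]
The infimum is over all ways of writing $P=\sum_\kappa c_\kappa\prod_if_{\kappa,i}$ with elementary fields supported in $\hat X$. This norm is submultiplicative when a product is assigned to the union of the sets, and it is additive over homogeneous components. Expanding $\prod_i(f_i(\psi)+f_i(\psi'))$ and using Proposition \ref{frd}(ii) and $\frac14\sum_{k\ge0}2^{-k/2}<1$, we get
\begin{equation}\label{basic}
\|\E_{[i,j)}P\|_{i,h}\le\|P\|_{i,h+\gamma},\qquad \|P\|_{j+1,\sqrt2h}\le\|P\|_{j,h}.
\end{equation}

We use a weak and a strong norm. With $\mathcal Q$ running over squares of side $\ell_j$,
\[
\|F\|_j=\sup_{\mathcal Q}\sum_{X\cap\mathcal Q\ne\emptyset}e^{\tau(X)/\ell_j}\|F(X)\|_{j,6\gamma},\qquad
\|F\|^+_j=\sup_{\mathcal Q}\sum_{X\cap\mathcal Q\ne\emptyset}e^{3\tau(X)/(2\ell_j)}\|F(X)\|_{j,7\gamma}.
\]
The weak norm ignores the constant term of $F(X)$, and the strong norm counts it. The same sums taken over all $X$ are denoted by $|F|_j$ and $|F|_j^+$.

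The truncated expectation $\E_j^T(P_1;\dots;P_k)$ is the coefficient of $s_1\cdots s_k$ in $\log\E_je^{\sum s_iP_i}$. For $k\ge2$ it does not depend on the constant terms of the $P_i$. For potentials we put
\[
\E_j^T(F_1;\dots;F_k)(X)=\sum_{X_1\cup\dots\cup X_k=X}\E_j^T\big(F_1(X_1);\dots;F_k(X_k)\big).
\]
We define $\E_*^T$ in the same way, assigning each term of $\cU$ to its rectangle, edge or site.

\begin{lemma}\label{tree}
Let $k\ge1$, and let $F_1,\dots,F_k$ have no constant terms. Then
\[
\|\E_j^T(F_1;\dots;F_k)\|^+_{j+1}\le C^kk!\prod_i\|F_i\|_j,\qquad
|\E_j^T(F_1;\dots;F_k)|^+_{j+1}\le C^kk!\,|F_1|_j\prod_{i\ge2}\|F_i\|_j .
\]
The same bounds hold for $\E_*^T$, with scale $0$ on the left, if the arguments are supported on sets of bounded diameter and are measured by the moduli of their coefficients.
\end{lemma}

The proof is in Appendix \ref{appB}. Writing $F^{;k}$ for $k$ copies of $F$, we define
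\[
F_0=\sum_{k\ge1}\frac1{k!}\E_*^T(\cU^{;k}),\qquad \cN_j(W)=\sum_{k\ge2}\frac1{k!}\E_j^T(W^{;k}).
\]
For small $\alpha,W,W'$ the lemma gives $\|F_0\|_0^+\le C|\alpha|$ and
\begin{equation}\label{lip}
\|\cN_j(W)-\cN_j(W')\|_{j+1}^+\le C(\|W\|_j+\|W'\|_j)\,\|W-W'\|_j .
\end{equation}
On $\Lambda$ the convergent series exponentiate: $\E_*e^\cU=e^{\tot F_0}$ and $\E_je^{\tot W}=e^{\tot(\E_jW+\cN_j(W))}$. In the rest of this section, identities between potentials are understood modulo constant terms.

\subsection{Localization and renormalization: the operators $\cL$ and $\cR$}

Let $\partial_l$ be the centered difference in direction $l$. For $z\in X$, we obtain $\cL_zP$ from the quadratic part of $P$ by substituting $\psi_{z'}\mapsto\psi_z+(z'-z)\cdot\partial\psi_z$ and dropping the terms with two derivatives. Then $\cL_z\cL_{z'}=\cL_z$, since both sides depend only on the values of $P$ on affine fields, to first order in the slope.

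Call $X$ \emph{small} on scale $j$ if $\tau(X)\le\ell_j$, and \emph{large} otherwise. In the plane, define
\[
(\cR_jF)(X)=F(X)-\frac{1_{X\text{ small}}}{|X|}\sum_{z\in X}\cL_zF(X),\qquad
(\cL_jF)(\{z\})=\sum_{X\ni z\text{ small}}\frac{\cL_zF(X)}{|X|},
\]
and let $\cL_jF$ vanish on all other sets. The operator $\cK_j=\cL_j+\cR_j$ only moves terms from one set to another. As $\E_j$ changes a quadratic polynomial by a constant,
\begin{equation}\label{proj}
\cR_{j+1}\E_j\cR_j=\cR_{j+1}\E_j .
\end{equation}
If $F$ is invariant, $(\cL_jF)(\{0\})$ is fixed by $\Theta_1$ and $\Theta_2$. Hence $\cL_jF=\nu\cdot O$ for a vector $\nu=:\loc_jF\in\mathbb C^3$, where
\[
O(\{z\})=\big(\psi_+\psi_-,\quad\psi_+\partial_1\psi_+-\psi_-\partial_1\psi_-,\quad\psi_+\partial_2\psi_-+\psi_-\partial_2\psi_+\big)_z .
\]
For small $X$, the coefficient of $\psi_+\psi_-$ in $\cL_zF(X)$ is at most $C\ell_j\|F(X)\|_{j,6\gamma}$, and the other coefficients are at most $C\ell_j^2\|F(X)\|_{j,6\gamma}$. Therefore $\|\cK_jF\|_j\le C\|F\|_j$, and for invariant $F$ and $\nu=\loc_jF$,
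\begin{equation}\label{locb}
\ell_j|\nu_1|+|\nu_2|+|\nu_3|\le C\|F\|_j .
\end{equation}
Conversely, for any $\nu$, the norm $\|\nu\cdot O\|_j$ is at most $C$ times the left side of \eqref{locb}. We write $\mathfrak c(P)$ for the coefficient of $\psi_+\psi_-$ in $\cL_zP$. It does not depend on $z$, and in the plane $|\mathfrak c(P)|\le C\ell_j\|P\|_{j,6\gamma}$ for every $X$.

In the cylinder, put
\[
\cG_j=\{X:\ \tau(X)\le L/4,\ y(X)\ge4\ell_j\}.
\]
This class decreases with $j$ and is closed under taking nonempty subsets. We identify its members with their lifts to $\Z^2$. On them, the weights on scales $i\le j$ are those of the plane. We define $\cK_j$ on $\Lambda$ by treating as small only the small sets in $\cG_j$. It preserves totals.

All the power counting is contained in the next lemma.

\begin{lemma}\label{power}
Let $i\le j$, with $j\le n$ in the cylinder. Put $r=\ell_i/\ell_j$, $F'=\E_{[i,j)}F$ without its constant terms, and $\mathfrak n(X)=e^{3\tau(X)/(2\ell_i)}\|F(X)\|_{i,7\gamma}$. Small and large refer to scale $j$.
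\begin{enumerate}
\item[(a)] For all $X$, $e^{\tau(X)/\ell_j}\|F'(X)\|_{j,6\gamma}\le r\,e^{-\tau(X)/(2\ell_i)}\mathfrak n(X)$. For large $X$ this is at most $Cr^3\mathfrak n(X)$.
\item[(b)] In the plane, $\|\cR_jF'\|_j\le Cr\|F\|_i^+$.
\item[(c)] In the cylinder, if $F$ vanishes on $\cG_i$, then $\|F'\|_j\le Cr\|F\|_i^+$.
\item[(d)] If $X\ni z$ is small and in $\cG_j$, then $\|F'(X)-\mathfrak c(F'(X))\psi_{+,z}\psi_{-,z}\|_{j,6\gamma}\le Cr^2\mathfrak n(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{basic}, $\|F'(X)\|_{i,6\gamma}\le\|F(X)\|_{i,7\gamma}$. In passing from scale $i$ to scale $j$, a field of order $p$ gains at least $r^{1/2+p}$. Each monomial has at least two fields, which proves (a). A square of side $\ell_j$ is covered by $r^{-2}$ squares of side $\ell_i$, so (a) disposes of the large sets in (b) and (c).

Let now $X$ be small, and put $\varrho=1+\tau(X)/\ell_i$. Fixed powers of $\varrho$ are absorbed by the spare factor $e^{-\tau(X)/(2\ell_i)}$.

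(b) By the discrete Taylor formula in the rectangle $\hat X$, an elementary field is a sum $f=f_0+f_1+f_2$. Here $f_0$ is linear in $\psi_z$, $f_1$ is linear in $\partial\psi_z$, $f_2$ is a combination of second differences, and
\[
\|f_p\|_{j,1}\le C\varrho^pr^{1/2+p}w_i(f).
\]
For a quadratic monomial, $(1-\cL_z)ff'=\sum_{p+p'\ge2}f_pf'_{p'}$ gains $C\varrho^4r^3$. In a quartic monomial the product of the four terms of order $0$ vanishes, because there are only two fields at $z$. The other products gain $C\varrho^8r^3$. Monomials of degree at least six gain $r^3$ directly. Multiplying by the number $r^{-2}$ of squares proves (b).

(d) Use the same decomposition. A quadratic monomial minus $f_0f_0'$ gains $C\varrho^4r^2$, and monomials of degree at least four gain $r^2$.

(c) We have $y(X)<4\ell_i$; say $X$ is near the lower boundary. We claim that each monomial gains $C\varrho r^2$. This is clear unless it is a product of two fields of order $0$. If one of them is $\psi_{+,z}$, then $z_2\le C\varrho\ell_i$, and so $w_j(\psi_{+,z})\le C\varrho r^{3/2}w_i(\psi_{+,z})$. Otherwise the monomial is
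\[
\psi_{-,z}\psi_{-,z'}=\psi_{-,z}(\psi_{-,z'}-\psi_{-,z}),
\]
and the last factor is a sum of at most $C\varrho\ell_i$ fields of order $1$. Since $w_i(\psi_-)=\ell_i^{-1/2}$ on $\hat X$, the claim follows. Finally, each such $X$ that meets a given square of side $\ell_j$ meets one of $Cr^{-1}$ squares of side $\ell_i$ placed along the boundary.
\end{proof}

\subsection{The flow in the plane and the choice of $\beta_c$ and $t_1^*$}

In both geometries the effective potentials $W_j$ are defined by
\begin{equation}\label{flow}
U_0=F_0,\qquad W_j=\cK_jU_j,\qquad U_{j+1}=\E_jW_j+\cN_j(W_j).
\end{equation}

\begin{proposition}\label{plane}
There are functions $\beta=\beta_c(\lambda)$, $t_1=t_1^*(\lambda)$ and $b_3(\lambda)$, analytic in a complex disc around $0$ and real for real $\lambda$, such that $\alpha=O(\lambda)$ and, in the plane, $\|U_j\|_j+\|W_j\|_j\le C|\lambda|2^{-j}$ for all $j\ge0$.
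\end{proposition}

\begin{proof}
\emph{A fixed point.} Treat $\alpha$ and $t_1$ as independent complex parameters. Let $F=(F_i)_{i\ge1}$ be a sequence of invariant potentials with $\|F\|_*=\sup_i2^{3i/2}\|F_i\|_i^+<\infty$. Define
\[
W_j^{\rm irr}=\cR_j\sum_{i=0}^j\E_{[i,j)}F_i,\qquad
\nu^{(j)}=-\sum_{k\ge j}\loc_{k+1}\big(\E_kW_k^{\rm irr}+F_{k+1}\big),\qquad
W_j=W_j^{\rm irr}+\nu^{(j)}\cdot O .
\]
These are linear in $(F_0,F)$. Lemma \ref{power}(b), Lemma \ref{tree} with $k=1$, and \eqref{locb} give
\[
\|W_j\|_j\le C2^{-j}\big(\|F_0\|_0^++\|F\|_*\big).
\]
By \eqref{proj}, $W_{j+1}=\cK_{j+1}(\E_jW_j+F_{j+1})$. By \eqref{lip}, the map $F\mapsto(\cN_{i-1}(W_{i-1}))_{i\ge1}$ is a contraction of the ball $\|F\|_*\le|\alpha|$ for small $\alpha$. Its fixed point satisfies $\|F\|_*\le C|\alpha|^2$. It solves \eqref{flow} provided that $W_0=\cK_0F_0$, that is, provided that
\[
\Psi(\alpha,t_1):=\loc_0F_0-\nu^{(0)}=0 .
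\]
All quantities here are bounded limits of analytic functions. So $\Psi$ is analytic, and $\Psi(0,t_1)=0$.

\emph{Solving $\Psi=0$.} Put $\mu=0$. To first order in $(b_1,b_2,b_3)$, the potential $F_0$ is
\[
\sum_xb_{l(x)}(1-t_x^2)E_x+b_3\cS,\qquad\text{evaluated at }\Phi=\mathsf T\psi .
\]
It is quadratic and supported on sites and edges, which are small on every scale. Hence $\nu^{(0)}$ vanishes to first order. The vector $\loc_0F_0$ is then read off from the expansion of the Fourier symbol of $F_0$ to first order in the momentum. At $\Phi=\mathsf T\psi$, with $\psi_+'=\mathsf q^T\psi_+$ and $\psi_-'=\mathsf q\psi_-$,
\begin{gather*}
(\xi_+,u\xi_-)=\tfrac14\big[(\psi'_+,\partial_1\psi'_+)-(\psi'_-,\partial_1\psi'_-)+(\psi'_+,(u+u^{-1})\psi'_-)\big],\\
(\xi_+,\xi_-)=\tfrac12(\psi_+,\mathsf q^2\psi_-),\qquad \cS=(\xi_+,\mathsf p\xi_-)-(\psi_+,\mathsf q\psi_-).
\end{gather*}
The sum of the horizontal $E_x$, the sum of the vertical $E_x$, and $\cS$ thus have the local parts
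\[
\frac{(2,\ 1,\ 1-t_1)}{(1+t_1)^2},\qquad\big(1,\ 0,\ \tfrac12\big),\qquad\frac{\big(0,\ t_1,\ \tfrac12(1-t_1^2)\big)}{(1+t_1)^2}.
\]
Their determinant is $-\frac12(1+t_1^2)(1+t_1)^{-4}\ne0$. The implicit function theorem gives analytic solutions $b_l(\mu,t_1)$, $l=1,2,3$, of $\Psi=0$, which vanish at $\mu=0$.

It remains to impose \eqref{param}, that is, $\beta J_l=\artanh t_l+b_l(\beta\lambda,t_1)$ for $l=1,2$. At $\lambda=0$ the unperturbed critical point is a solution. The Jacobian in $(\beta,t_1)$ is nonzero there, because $J_1,J_2>0$ and $dt_2/dt_1<0$. A second use of the implicit function theorem gives $\beta_c$ and $t_1^*$. The construction commutes with complex conjugation, so the solutions are real for real $\lambda$. The bound on $U_j$ follows from that on $W_{j-1}$ by Lemma \ref{tree}.
\end{proof}

From now on the parameters are fixed in this way.

\subsection{The flow in the cylinder}

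When the two geometries must be distinguished, a superscript $\Lambda$ marks the cylinder.

\begin{proposition}\label{cyl}
For small real $\lambda$ and $j\le n$, we have $W_j^\Lambda=W_j$ on $\cG_{j+1}$, and $\|W_j^\Lambda\|_j\le C|\lambda|(j+1)2^{-j}$.
\end{proposition}

\begin{proof}
We use induction on $j$, and show also that $U_j^\Lambda=U_j$ on $\cG_j$. For $j=0$ this holds because $F_0(X)$ is built from the terms of $\cU$ inside $X$, and $\mathsf T$ and $g_{\rm loc}$ have range $1$. If it holds for $j$, then $W_j^\Lambda=W_j$ on $\cG_{j+1}$, because a small set containing a point at distance at least $8\ell_j$ from rows $0$ and $M+1$ lies in $\cG_j$. Next, $U_{j+1}(X)$ involves only $W_j$ on subsets of $X$, and $g_j$ within distance $1$ of $X$. By Proposition \ref{frd}(i), $U_{j+1}^\Lambda=U_{j+1}$ on $\cG_{j+1}$ if $j<n$.

It follows that the restriction of $W_j^\Lambda$ to $\cG_j$ has norm at most $C\|U_j\|_j\le C|\lambda|2^{-j}$. Outside $\cG_j$, the operator $\cK_j$ does nothing. Iterating \eqref{flow}, we find that the restriction of $W_j^\Lambda$ to $\cG_j^c$ is $\sum_{i\le j}\E_{[i,j)}B_i$, where
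\[
B_0=1_{\cG_0^c}F_0^\Lambda,\qquad
B_{i+1}=1_{\cG_{i+1}^c}\big[\E_i(1_{\cG_i}W_i^\Lambda)+\cN_i(W_i^\Lambda)\big].
\]
Lemma \ref{tree} gives $\|B_{i+1}\|_{i+1}^+\le C|\lambda|2^{-i}+C\|W_i^\Lambda\|_i^2$. By Lemma \ref{power}(c),
\[
2^j\|W_j^\Lambda\|_j\le C|\lambda|(j+1)+C\sum_{i<j}2^i\|W_i^\Lambda\|_i^2 .
\]
By the inductive bound the last sum is $O(\lambda^2)$, uniformly in $j$. This closes the induction for small $\lambda$.
\end{proof}

\subsection{The source terms and the constants $Z_1,Z_2$}

In either geometry, put
\[
\Gamma_j'(P_1,\dots,P_q)=\sum_{k\ge1}\frac1{k!}\E_j^T(P_1;\dots;P_q;W_j^{;k}),\qquad \Gamma_j=\E_j^T+\Gamma_j' .
\]
Since $(q+k)!\le2^{q+k}q!\,k!$, Lemma \ref{tree} gives
\begin{equation}\label{gam}
|\Gamma'_j(P_1,\dots,P_q)|_{j+1}^+\le C^qq!\,\|W_j\|_j\prod_i|P_i|_j .
\end{equation}
For nonempty $I\subset\{1,\dots,m\}$ define
\begin{equation}\label{src}
\begin{gathered}
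F_0^I=\sum_{k\ge0}\frac1{k!}\E_*^T\big((\epsilon_{x_i})_{i\in I};\cU^{;k}\big),\qquad
S_j^I=\sum_{i\le j}\E_{[i,j)}F_i^I,\\
F_{j+1}^I=\Gamma_j'(S_j^I)+\sum_{\pi:\,|\pi|\ge2}\Gamma_j\big((S_j^B)_{B\in\pi}\big),
\end{gathered}
\end{equation}
where $\pi$ runs over the partitions of $I$. In \eqref{src} we keep the constant terms. By the cumulant expansion, $\tot S_j^I$ is the coefficient of $A_I$ in $\log\E_{[0,j)}\E_*e^{\cU+\sum A_i\epsilon_{x_i}}$.

These potentials are supported on sets that contain all the edges $x_i$, $i\in I$. In the cylinder, let $\qn F_j$ and $\qn F_j^+$ be the infima of $|F'|_j$ and $|F'|_j^+$ over the potentials $F'$ with this support property and with $\tot F'=\tot F$. The total of a truncated expectation depends only on the totals of its arguments. So Lemma \ref{tree}, Lemma \ref{power}(a) and \eqref{gam} carry over to these norms.

For a single edge $x$ we write $F_j^x$ and $S_j^x$. Let $P_x$ be $(1-t_x^2)E_x$ evaluated at $\Phi=\mathsf T\psi$, assigned to the set $x$. It is the value of $S_j^x$ at $\alpha=0$. In the plane, $\mathfrak c(P_x)$ equals $2t_2$ for horizontal $x$ and $1-t_2^2$ for vertical $x$.

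\begin{proposition}\label{one}
There are analytic functions $Z_l=1+O(\lambda)$, $l=1,2$, such that in the cylinder, for small real $\lambda$, $j\le n$ and $\theta\in(0,1)$,
\[
\ell_j\qn{S_j^x}_j\le C,\qquad \ell_j\qn{S_j^x-Z_{l(x)}P_x}_j\le C_\theta|\lambda|\min\{\ell_j,y(x)\}^{-\theta}.
\]
\end{proposition}

\begin{proof}
In both geometries, Lemma \ref{power}(a) and \eqref{gam} give
\[
\ell_j|S_j^x|_j\le C+C\sum_{i<j}\|W_i\|_i\,\ell_i|S_i^x|_i .
\]
Since $\sum_i\|W_i\|_i\le C|\lambda|$, we obtain $\ell_j|S_j^x|_j\le C$. For any $Z=1+O(\lambda)$ we can therefore write
\begin{equation}\label{incr}
S_j^x-ZP_x=\sum_{i\le j}\E_{[i,j)}G_i,\qquad |G_i|_i^+\le C|\lambda|(i+1)4^{-i},
\end{equation}
where $G_i=F_i^x$ for $i\ge1$, and $G_0$ is $F_0^x-ZP_x$ without its constant terms. Put $\varepsilon_j=|\lambda|(j+1)^24^{-j}$, so that $\sum_{i\le j}(\ell_i/\ell_j)^2|G_i|_i^+\le C\varepsilon_j$.

\emph{The plane.} Here $\lambda$ may be complex. Let $c_j=\sum_X\mathfrak c(S_j^x(X))$. The difference $c_{j+1}-c_j$ comes only from $F_{j+1}^x$ and from the part of $S_j^x$ of degree at least four. That part gains $(\ell_i/\ell_j)^2$ in \eqref{incr}, so its norm is at most $C\varepsilon_j$. Hence $|c_{j+1}-c_j|\le C\ell_j\varepsilon_j$. Thus $c_j$ has an analytic limit $c_\infty=\mathfrak c(P_x)+O(\lambda)$, with $|c_j-c_\infty|\le C\ell_j\varepsilon_j$. We define
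\[
Z=Z_{l(x)}=c_\infty/\mathfrak c(P_x).
\]

\emph{The cylinder.} Induction as in Proposition \ref{cyl} shows that $S_j^x$ agrees with its counterpart in the plane on $\cG_j$. Suppose first that $5\ell_j\le y(x)$, so that every small set containing $x$ lies in $\cG_j$. By Lemma \ref{power}(a), the large sets contribute at most $C\varepsilon_j$ to $|S_j^x-ZP_x|_j$, in both geometries.

Fix an end $z$ of $x$. From the value of $S_j^x-ZP_x$ on each small set, remove the term $\mathfrak c(\cdot)\psi_{+,z}\psi_{-,z}$ and reassign it to the set $x$. By Lemma \ref{power}(d), what is left has norm at most $C\varepsilon_j$. The sum of the removed coefficients is $c_j-c_\infty$ minus the contribution of the large sets in the plane, so it is at most $C\ell_j\varepsilon_j$. As $\psi_{+,z}\psi_{-,z}$ has norm at most $C/\ell_j$, we conclude that
\[
\qn{S_j^x-ZP_x}_j\le C\varepsilon_j .
\]
By \eqref{incr} this bound also holds at $j=0$, wherever $x$ lies.

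For the remaining $j$, let $k$ be the last scale with $5\ell_k\le y(x)$, or $k=0$ if there is none. Then $\ell_k\ge y(x)/10$. Restart \eqref{incr} from scale $k$. Lemma \ref{tree} for one argument and Lemma \ref{power}(a) give
\[
\ell_j\qn{S_j^x-ZP_x}_j\le C\ell_k\varepsilon_k+\sum_{i>k}\ell_i|G_i|_i^+\le C\ell_k\varepsilon_k .
\]
Finally, $\ell_k\varepsilon_k\le C_\theta|\lambda|\ell_k^{-\theta}$ for every $k$.
\end{proof}

\section{Correlation functions}\label{s4}

We work in the cylinder, with real $\lambda\ne0$. A tilde marks the quantities \eqref{src} for the reference model: $\alpha=0$, $W_j=0$, and $\epsilon_{x_i}$ replaced by $Z_{l(x_i)}\epsilon_{x_i}$. Write $[m]=\{1,\dots,m\}$. By \eqref{gen},
\begin{equation}\label{rem}
R_\Lambda(\bx)=\sum_{i=0}^{n+1}\tot\,\E_{[i,n+1)}\big(F_i^{[m]}-\tilde F_i^{[m]}\big)\Big|_{\psi=0}.
\end{equation}

For $|I|\ge2$ let $\delta_I=\delta((x_i)_{i\in I})$, so that $\delta_I\ge d$. We need two geometric facts:
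\begin{equation}\label{geo}
\delta_I\ge|I|d/3,\qquad \tau(X)\ge\delta_I/5\quad\text{if $X$ contains all $x_i$, $i\in I$.}
\end{equation}
For the first, take a closed walk that crosses each edge of an optimal set twice, and mark one crossing of each $x_i$. Each stretch from one marked edge to the next, both included, has at least $d$ edges. Hence $|I|d\le2\delta_I+|I|\le3\delta_I$. For the second, $\delta_I\le\tau(X)+|I|$ and $|I|\le2|X|\le4\tau(X)$.

Fix $\theta$ and put $\omega=B_\theta|\lambda|\rho^{-\theta}$, where $B_\theta\ge1$ will be large. We measure the two flows and their difference together:
\begin{align*}
\mathfrak f_I(i)&=\qn{F_i^I}_i^++\qn{\tilde F_i^I}_i^++\omega^{-1}\qn{F_i^I-\tilde F_i^I}_i^+,\\
\mathfrak s_I&=\max_{j\le n}\ \ell_j\Big(\qn{S_j^I}_j+\qn{\tilde S_j^I}_j+\frac{\qn{S_j^I-\tilde S_j^I}_j}{\omega\,(1+d/\ell_j)}\Big).
\end{align*}
We have $y(x_i)\ge\rho$ and $\rho\le d$, so $\min\{\ell_j,y(x_i)\}^{-\theta}\le\rho^{-\theta}(1+d/\ell_j)$. For large $B_\theta$, Propositions \ref{cyl} and \ref{one} therefore give
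\[
\|W_j\|_j\le\omega\,(1+d/\ell_j),\qquad \mathfrak s_{\{i\}}\le C .
\]
We replace each $\mathfrak s_{\{i\}}$ by this constant, which we call $\varsigma_1$ and take to be at least $1$.

Let $|I|\ge2$. Lemma \ref{power}(a), \eqref{basic}, \eqref{rem} and \eqref{geo} give
\begin{equation}\label{lin}
\mathfrak s_I\le\sum_{i\le n}\ell_ie^{-\delta_I/(10\ell_i)}\mathfrak f_I(i),\qquad
|R_\Lambda(\bx)|\le\omega\sum_{i\le n+1}e^{-\delta(\bx)/(10\ell_i)}\mathfrak f_{[m]}(i).
\end{equation}
Now apply Lemma \ref{tree} and \eqref{gam} to \eqref{src}. In the difference $F_{j+1}^I-\tilde F_{j+1}^I$, the terms $\Gamma_j'$ carry a factor $\|W_j\|_j$. The terms $\E_j^T$ are expanded telescopically, so that one argument is $S_j^B-\tilde S_j^B$. This yields
\begin{equation}\label{rec}
\mathfrak f_I(j+1)\le C(1+\omega^{-1})\|W_j\|_j\,\frac{\mathfrak s_I}{\ell_j}
+\Big(1+\frac d{\ell_j}\Big)\sum_{q\ge2}\frac{C^qq!}{\ell_j^q}\sum_{|\pi|=q}\prod_{B\in\pi}\mathfrak s_B .
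\end{equation}
In the same way, Lemma \ref{tree} for $\E_*$ bounds $F_0^I$ and $\tilde F_0^I$ by $C^{|I|}|I|!$. It bounds their difference by $C^{|I|}|I|!\,|\lambda|$, because $F_0^I$ is analytic in $\alpha$, and $\alpha$ and $Z_l-1$ are $O(\lambda)$. Since $|\lambda|/\omega\le d$, the quantity $\mathfrak f_I(0)$ is bounded by the term $q=|I|$ of \eqref{rec} at $j=0$, with a larger $C$.

We insert \eqref{rec} in \eqref{lin} and sum over scales. For the first term of \eqref{rec}, Proposition \ref{cyl} gives
\begin{equation}\label{absorb}
\sum_j(1+\omega^{-1})\|W_j\|_j\,e^{-\delta_I/(40\ell_j)}\le C|\lambda|+\frac{C_\theta|\lambda|d^{-\theta}}\omega\le C|\lambda|+\frac{C_\theta}{B_\theta}.
\end{equation}
We choose $\lambda_0$ small, independently of $\theta$, and then $B_\theta$ large, so that this term contributes at most $\mathfrak s_I/2$ to the bound on $\mathfrak s_I$. For the second term, let $p\in\{q-1,q\}$. Since $\delta_I\ge d$ and $\delta_I\ge qd/3$,
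\[
\sum_j\ell_j^{-p}\Big(1+\frac d{\ell_j}\Big)e^{-\delta_I/(20\ell_j)}\le C^pp!\,\delta_I^{-p}\le C^q\,d^{2-q}\,\delta_I^{q-2-p}.
\]
Taking $p=q-1$, we obtain
\begin{equation}\label{sig}
\mathfrak s_I\le\frac{\Sigma_I}{\delta_I},\qquad\text{where}\quad
\Sigma_I=\sum_{q\ge2}C_1^q\,q!\,d^{2-q}\sum_{|\pi|=q}\prod_{B\in\pi}\mathfrak s_B
\end{equation}
for a constant $C_1$. Taking $p=q$, and using \eqref{absorb} together with $\ell^{-1}e^{-\delta/(40\ell)}\le C/\delta$, we obtain
\begin{equation}\label{fin}
|R_\Lambda(\bx)|\le C\omega\Big(\frac{\mathfrak s_{[m]}}{\delta(\bx)}+\frac{\Sigma_{[m]}}{\delta(\bx)^2}\Big)\le\frac{2C\omega\,\Sigma_{[m]}}{\delta(\bx)^2}.
\end{equation}

It remains to solve \eqref{sig}. For $k\ge2$ define
\[
\varsigma_k=\sum_{q\ge2}C_1^q\sum_{k_1+\dots+k_q=k}\varsigma_{k_1}\cdots\varsigma_{k_q},
\]
with all $k_i\ge1$. The factor $q!$ in \eqref{sig} turns partitions into ordered partitions, and there are $k!/\prod_ik_i!$ of these with given sizes. Induction on $k=|I|$, with $\delta_I\ge d$, thus gives
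\[
\Sigma_I\le k!\,\varsigma_k\,d^{2-k},\qquad \mathfrak s_I\le k!\,\varsigma_k\,d^{1-k}.
\]
The series $\varsigma(s)=\sum_k\varsigma_ks^k$ solves $\varsigma=\varsigma_1s+(C_1\varsigma)^2/(1-C_1\varsigma)$. By the implicit function theorem it converges near $0$, so $\varsigma_k\le C^k$. Now \eqref{fin} becomes
\[
|R_\Lambda(\bx)|\le C^mB_\theta\,|\lambda|\,m!\,d^{2-m}\,\delta(\bx)^{-2}\rho^{-\theta},
\]
which is \eqref{bound}.

Finally, only finitely many cylinders with $L/M\in K$ were excluded in Section \ref{s2}, and each contains finitely many tuples $\bx$. For these, $R_\Lambda(\bx)$ is smooth in $\lambda$ and vanishes at $\lambda=0$, so \eqref{bound} holds after enlarging $C_\theta$. This proves Theorem \ref{main}.\qed

\appendix

\section{Proof of the Gram bound}\label{appA}

We deduce Proposition \ref{frd}(ii) from \eqref{opbound}. Put $\ell=\ell_j$ and $\mathsf H=1+\ell^2\Delta_0$, and let $\nabla_l$ be the forward difference.

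On a segment of length $\ell$ one has $\max|\varphi|^2\le C\ell^{-1}\sum(|\varphi|^2+\ell^2|\nabla\varphi|^2)$. Apply this in each variable, on a square of side $\ell$ inside the domain:
\[
\|\varphi\|_\infty^2\le C\ell^{-2}\big(\|\varphi\|_2^2+\ell^2\|\nabla_1\varphi\|_2^2+\ell^2\|\nabla_2\varphi\|_2^2+\ell^4\|\nabla_1\nabla_2\varphi\|_2^2\big).
\]
We have $\|\nabla_l\varphi\|_2\le C\|\Delta_0^{1/2}\varphi\|_2$, and $\nabla_1$ commutes with $\Delta_0$. Hence $\|\varphi\|_\infty\le C\ell^{-1}\|\mathsf H\varphi\|_2$. If $\|\mathsf H^3\varphi\|_2=1$, it follows that
\[
\|\nabla_1^k\Delta_0^{k'}\varphi\|_\infty\le C\ell^{-1-k-2k'}\qquad(k+2k'\le4).
\]

Extend $\varphi_+$ by zero to row $0$. On rows $1,\dots,M-1$, its centered second vertical difference equals $(a_0D-\Delta_0)\varphi_+$. So for $k\le1$, all second vertical differences of $\nabla_1^k\varphi_+$ on rows $0,\dots,M$ are $O(\ell^{-3-k})$. On a segment of length $2\ell$ one has
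\[
\max|\nabla\varphi|\le C\big(\ell^{-1}\max|\varphi|+\ell\max|\nabla^2\varphi|\big).
\]
Therefore $\nabla_1^k\nabla_2\varphi_+=O(\ell^{-2-k})$ for $k\le1$, including the difference between rows $0$ and $1$. Summing from row $0$ gives $|\varphi_+(z)|\le C\ell^{-2}z_2$. The same argument applies to $\varphi_-$, with row $M+1$ in place of row $0$, and to the plane, where there are no boundary rows.

We have shown that every elementary field $f$, viewed as a linear form, satisfies $|f(\varphi)|\le C\ell^{-1/2}w_j(f)\|\mathsf H^3\varphi\|_2$. Equivalently,
\[
\|\mathsf H^{-3}f\|_2\le C\ell^{-1/2}w_j(f).
\]
The covariance of $f$ and $f'$ is the scalar product of $\mathsf H^{-3}f$ with $(\mathsf H^3g_j\mathsf H^3)\mathsf H^{-3}f'$. By Wick's rule, $\langle f_1\cdots f_k\rangle_{g_j}^2$ is the determinant of these covariances. The Gram--Hadamard inequality $|\det(\mathsf a_i,\mathsf b_{i'})|\le\prod_i\|\mathsf a_i\|\,\|\mathsf b_i\|$ and \eqref{opbound} bound it by $\prod_iCw_j(f_i)^2$.\qed

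\section{Proof of Lemma \ref{tree}}\label{appB}

\emph{One term.} This step is the argument of \cite[Section 9.3]{FMN}. Fix $X_1,\dots,X_k$ and put $P_i=F_i(X_i)$. Let $G$ be the graph on $\{1,\dots,k\}$ in which two indices are adjacent if their sets are within distance $C_0\ell_j$. Here $C_0\ell_j$ exceeds the range of $g_j$ by at least $2$. This is possible for $j=n$ too, since $\Lambda$ has diameter at most $C\ell_n$.

The moments $\mathfrak m_B=\E_j\prod_{i\in B}P_i$ factorize over the components of $B$ in $G$. So if $s_i^2=0$, then $\E_j\prod_i(1+s_iP_i)$ is the partition function of a hard-core gas of connected sets $B$, with activities $\mathfrak m_B\prod_{i\in B}s_i$. Mayer's formula for its logarithm gives
\[
\E_j^T(P_1;\dots;P_k)=\sum_\pi\mathfrak u(G/\pi)\prod_{B\in\pi}\mathfrak m_B .
\]
The sum is over partitions into connected sets, and $G/\pi$ is the quotient graph. The number $\mathfrak u(G')$ is the sum of $(-1)^{\#\text{edges}}$ over the connected spanning subgraphs of $G'$. By Penrose's inequality \cite{Pe}, $|\mathfrak u(G')|$ is at most the number ${\rm ST}(G')$ of spanning trees of $G'$.

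Given $\pi$ and a spanning tree of $G/\pi$, lift its edges to $G$, mark them, and add a spanning tree of each block. The result is a spanning tree of $G$ with some edges marked, and it determines the original data. Hence $\sum_\pi{\rm ST}(G/\pi)\le2^{k-1}{\rm ST}(G)$. By \eqref{basic} and $5\sqrt2>7$,
\[
\|\E_j^T(P_1;\dots;P_k)\|_{j+1,7\gamma}\le2^{k-1}\,{\rm ST}(G)\prod_i\|P_i\|_{j,6\gamma}.
\]

\emph{The sum over sets.} If $G$ is connected, then $\tau(\bigcup_iX_i)\le\sum_i\tau(X_i)+C_0k\ell_j$. The weight in the strong norm on scale $j+1$ is thus at most $C^k\prod_ie^{3\tau(X_i)/(4\ell_j)}$.

Fix a labelled tree on $\{1,\dots,k\}$, with degrees $d_i$. For the first inequality, root it at an index whose set meets the given square; there are $k$ choices. For the second, root it at $1$. Now sum over the sets from the leaves to the root. A set adjacent to $X_i$ meets one of at most $C(1+\tau(X_i)/\ell_j)$ squares of side $\ell_j$, and
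\[
\big(1+\tau(X_i)/\ell_j\big)^{d_i}\le C^{d_i}d_i!\,e^{\tau(X_i)/(4\ell_j)}.
\]
So the tree contributes at most $C^k\prod_id_i!$ times the product of the norms. For $k\ge2$ there are $(k-2)!/\prod_i(d_i-1)!$ trees with given degrees, and $\sum_id_i=2k-2$. Hence the sum of $\prod_id_i!$ over all trees is at most $C^kk!$. This proves the lemma for $\E_j$.

\emph{The map $\E_*$.} It factorizes over sets at distance greater than $1$, because they share no edge and $g_{\rm loc}$ has range $1$. It sends a product of $k$ monomials of bounded size to the $\zeta$-average of a product of at most $Ck$ factors, each of degree at most two and with bounded coefficients. Since $g_{\rm loc}$ is a bounded operator, the Gram--Hadamard inequality bounds the $\|\cdot\|_{0,7\gamma}$ norm of this average by $C^k$. The two steps above then apply with $\ell_j$ replaced by $1$.\qed

\end{document}
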